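\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\GL}{GL}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title{$\bigwedge$-definable groups in low theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
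Hrushovski showed that in a stable theory every $\bigwedge$-definable group is an intersection of definable groups, and Wagner reached the same conclusion for supersimple theories. We prove it for all low simple theories. There is no restriction on the language or on the parameters, and the group is not assumed to lie in a definable one.

The main step is a bound, uniform in the number of factors, on products of independent elements close to a $\bigwedge$-definable subgroup. We deduce the corresponding results for homogeneous spaces, rings and fields.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a complete simple theory and $\C$ is its monster model, taken together with imaginaries. A set of finite tuples is \emph{$\bigwedge$-definable over $A$} if it is an intersection of $A$-definable sets. A group $G$ is $\bigwedge$-definable over $A$ if its universe and the graph of its multiplication are. By compactness, multiplication and inversion of $G$ then extend to $A$-definable functions on the sort containing $G$. We always fix such extensions. A \emph{definable supergroup} of $G$ is a definable set $L\supseteq G$ which is a group under these functions.

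The usual constructions of simplicity theory, such as stabilizers and connected components, produce groups that are only $\bigwedge$-definable. It is therefore a basic question when such a group is the intersection of its definable supergroups. The two classical answers are the following.

\begin{theorem}\label{th:known}
Every $\bigwedge$-definable group is an intersection of definable groups, provided that
\begin{enumerate}
\item[(i)] $T$ is stable (\cite{hrushovski}, see also \cite[Theorem 5.18]{poizat}), or
\item[(ii)] $T$ is supersimple (\cite[Theorem 4.4]{wagnergroups}).
\end{enumerate}
\end{theorem}

Milliet \cite{milliet} proved the same for groups $\bigwedge$-definable over a finite set in a small theory. The proof of (i) rests on definability of types, and the proof of (ii) on an ordinal-valued rank. Neither is available in the following class of theories, introduced by Buechler \cite{buechler} and Shami \cite{shami}.

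\begin{definition}\label{def:low}
A simple theory is \emph{low} if for every formula $\varphi(x,y)$ there is $k<\omega$ such that for every infinite indiscernible sequence $(b_i)_i$ the set $\{\varphi(x,b_i)\}_i$ is either consistent or $k$-inconsistent.
\end{definition}

Lowness is preserved by naming parameters and by adding imaginaries. In a low theory the condition ``$\varphi(x,b)$ forks over $d$'' is $\bigwedge$-definable in $(b,d)$, since it says that $b$ starts a $d$-indiscernible sequence along which $\varphi$ is $k$-inconsistent. All stable theories are low, but some supersimple theories are not \cite{caskim}.

Buechler and Shami proved that in a low theory Lascar strong types are strong types. Chernikov \cite{chernikov} has recently shown that this fails for simple theories in general. Applied to the affine copy of a \emph{definable} group (see \cite[Lemma 3.7]{gisnew}), the theorem of Buechler and Shami shows that its $\bigwedge$-definable subgroups of \emph{bounded index} are intersections of definable subgroups. As far as we know, this was the extent of what lowness was known to give. We remove both restrictions.

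\begin{theorem}\label{th:main}
Assume that $T$ is low and $G$ is a group $\bigwedge$-definable over $A$. Then every $A$-definable set $Z\supseteq G$ contains an $A$-definable supergroup of $G$. In particular, $G$ is an intersection of $A$-definable groups.
\end{theorem}

This contains Theorem \ref{th:known}(i). We make no claim about simple theories which are not low.

We now list the facts that the proof needs. They are due to Kim and Pillay \cite{kim,kimpillay,pillay} and to Wagner \cite{wagnergroups}, and are collected in \cite{wagner}. We write $a\ind_A b$ for forking independence, omit $A$ when it is empty, and use the forking calculus freely. Juxtaposition of elements always means a product; tuples are written with commas. For a $\bigwedge$-definable set $Y$, the local rank $D(Y,\varphi,k)$ is at least $0$ if $Y\neq\emptyset$. It is at least $n+1$ if there is a $k$-inconsistent family $\{\varphi(x,c_i)\}_{i<\omega}$ with $D(Y\cap\varphi(\C,c_i),\varphi,k)\geq n$ for all $i$.

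\begin{lemma}\cite{wagner}\label{lem:facts}
\begin{enumerate}
\item[(i)] Forking equals dividing. A formula $\varphi(x,b)$ does not fork over $A$ if and only if it is consistent along some (equivalently every) Morley sequence in $\tp(b/A)$. The independence theorem holds over models.
\item[(ii)] For a complete type $p$ over $A$, the condition ``$a\models p$ and $a\ind_A d$'' is $\bigwedge$-definable over $A$ in $(a,d)$. Here $d$ may be infinite.
\item[(iii)] Local ranks are finite and are preserved by non-forking extensions of complete types. For given $\varphi$ and $k$, a non-empty set $\bigwedge$-definable over $A$ contains a complete type over $A$ of the same $D(\cdot,\varphi,k)$-rank.
\end{enumerate}
\end{lemma}

Let $H$ be a group $\bigwedge$-definable over $\emptyset$. An element $h\in H$ is \emph{generic over $A$} if $th\ind(A,t)$ for every $t\in H$ with $t\ind_A h$. By $H^{00}$ we denote the smallest subgroup of bounded index which is $\bigwedge$-definable over $\emptyset$, and $H$ is \emph{connected} if $H=H^{00}$. The group $H^{00}$ is connected, and $H_1\subseteq H_2$ implies $H_1^{00}\subseteq H_2^{00}$.

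\begin{lemma}\cite{pillay,wagner}\label{lem:generics}
\begin{enumerate}
\item[(i)] Generic elements exist. An element $h$ is generic over $A$ if and only if it is generic over $\emptyset$ and $h\ind A$. In this case $h^{-1}$, $th$ and $ht$ are generic over $A$ for every $t\in H\cap\dcl(A)$.
\item[(ii)] A subgroup $H'$ of $H$, $\bigwedge$-definable over $\emptyset$, has bounded index if and only if it contains a generic element of $H$. Then every generic element of $H'$ is generic in $H$.
\end{enumerate}
\end{lemma}

Since $G$ has no ambient group, we have to work in a definable set around $G$ in which only short products behave well. Section 2 adapts stratified ranks and stabilizers to this setting. Lowness plays no role there.

Section 3 is the core of the paper. We show that if $s_1,t_1,s_2,t_2,\ldots$ is a suitable Morley sequence of elements close enough to a $\bigwedge$-definable subgroup $H$, then all the products $s_1t_1^{-1}\cdots s_nt_n^{-1}$ stay close to $H$, however large $n$ is.

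In Section 4 we prove Theorem \ref{th:main}. We choose a subgroup $H$ which is maximal in a suitable sense, as one does when passing to a group without small subgroups in the Gleason--Yamabe theorem. Section 3 then shows that boundedly many cosets of $H$ cover a definable set containing $H$. From there we argue in the manner of Buechler and Shami.

Section 5 treats subgroups, homogeneous spaces, rings and fields.

\section{Local groups and stabilizers}

In this section and the next two, the elements of a model are named by constants, so the independence theorem holds over $\emptyset$. We fix a group $G$, $\bigwedge$-definable over $\emptyset$, and a $\emptyset$-definable set $Z\supseteq G$.

By compactness there is a $\emptyset$-definable symmetric set $X\supseteq G$ such that $X^8\subseteq Z$ and all identities of the theory of groups of length at most $10^4$ hold for elements of $X$. Here $X^n$ is the set of products of $n$ elements of $X$. Put \[U=X^4.\] Each single computation below involves fewer than $100$ factors from $U$, and so can be carried out as in a group.

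By a \emph{subgroup} we mean a subset of $U$ which is $\bigwedge$-definable over $\emptyset$, contains $1$, and is closed under products and inverses. A \emph{neighbourhood} of a subgroup $H$ is a $\emptyset$-definable symmetric set $V$ with $H\subseteq V\subseteq U$. The neighbourhoods of $H$ intersect in $H$. By compactness, each of them contains $V^8$ for some other neighbourhood $V$.

The next definition says that $a$ is a generic point of its coset $Ha$.

\begin{definition}\label{def:gen}
Let $H$ be a subgroup. An element $a\in U$ is \emph{$H$-generic over $A$} if there is a generic element $h$ of $H$ such that $h\ind(A,ha)$. When $A=\emptyset$ we say that $a$ is $H$-generic.
\end{definition}

For instance, if $h\in H$ is generic over $y\in U$ and $hy\in U$, then $hy$ is $H$-generic, with witness $h^{-1}$.

\begin{lemma}\label{lem:gen}
Let $H$ be a subgroup.
\begin{enumerate}
\item[(i)] If $a$ is $H$-generic over $A$, $t\in H$ and $t\ind(A,a)$, then $t\ind(A,ta)$. In particular, $a$ is $H'$-generic over $A$ for every subgroup $H'\subseteq H$.
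\item[(ii)] The condition ``$a$ is $H$-generic over $d$'' is $\bigwedge$-definable in $(a,d)$.
\item[(iii)] Let $a$ be $H$-generic over $A$. If $B\supseteq A$ and $a\ind_A B$, then $a$ is $H$-generic over $B$. If $g\in U\cap\dcl(A)$ and $ag\in U$, then $ag$ is $H$-generic over $A$.
\item[(iv)] Let $A\subseteq B$ and let $b$ be $H$-generic over $B$. If $y\ind_A B$ for some $y\in Hb$, then $b\ind_A B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h$ be a witness and $y=ha$. Moving $h$ over $(A,a)$, we may assume that $t\ind(A,a,h)$. Then $h\ind(A,y,t)$, so $th^{-1}$ is generic over $(A,y,t)$. Together with $t\ind(A,y)$ this gives $t\ind(A,y,th^{-1})$. Finally $ta=(th^{-1})y$.

(ii) Fix a generic type $p$ of $H$. By (i), the witness can always be taken to realize $p$. Now use Lemma \ref{lem:facts}(ii).

(iii) Take $h$ generic over $(B,a)$. Then $h\ind(A,ha)$ by (i), and $(h,a)\ind_A B$. Hence $h\ind(B,ha)$. In the second statement, any witness for $a$ is a witness for $ag$.

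(iv) Let $h$ be a witness and $z=hb$, so that $y\in Hz$. Moving $y$ over $(B,z)$, we may assume that $h\ind(B,z,y)$. Then $by^{-1}=h^{-1}(zy^{-1})$ is generic over $(B,z,y)$. Thus $b\ind_{A,y}B$, and $b\ind_A B$ by transitivity.
\end{proof}

We need a version of the stratified ranks of \cite{pillay,wagnergroups}. Given a formula $\psi(x,z)$, let $\psi^*(x;z,t)$ define the set $(\psi(\C,z)\cap U^2)\,t$ if $t\in U^4$, and the empty set otherwise. For a non-empty $\bigwedge$-definable set $Y\subseteq U^2$ put
\[\rho(Y)=\big(D(Y,\psi^*,k)\big)_{\psi,k}.\]
We compare these sequences coordinatewise. We write $\rho(a/A)$ for the rank of the set of realizations of $\tp(a/A)$.

\begin{lemma}\label{lem:rank}
Let $Y\subseteq U^2$ be non-empty and $\bigwedge$-definable over $A$.
\begin{enumerate}
\item[(i)] If $g\in U$ and $Yg\subseteq U^2$, then $\rho(Yg)=\rho(Y)$.
\item[(ii)] Let $Y'\subseteq Y$ be non-empty and $\bigwedge$-definable. If $Y'\subseteq\psi(\C,c)$ and $\psi(x,c)$ $k$-divides over $A$, then $D(Y',\psi^*,k)<D(Y,\psi^*,k)$. In particular, if $\rho(Y')=\rho(Y)$, then $Y'$ does not fork over $A$.
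\end{enumerate}
\end{lemma}
\begin{proof}
(i) By symmetry it suffices to show, by induction on $n$, that $D(Y,\psi^*,k)\geq n$ implies $D(Yg,\psi^*,k)\geq n$. Let the sets $W_it_i$, where $W_i=\psi(\C,c_i)\cap U^2$, witness that $D(Y,\psi^*,k)\geq n+1$. The set $W_it_ig$ meets $Yg\subseteq U^2$, so $t_ig\in U^4$. Hence the sets $W_it_ig$ are again instances of $\psi^*$. They are $k$-inconsistent, and the inductive hypothesis applies to $Yg\cap W_it_ig=(Y\cap W_it_i)g$.

(ii) The formula $\psi^*(x;c,1)$ holds on $Y'$ and $k$-divides over $A$. Its conjugates over $A$ meet $Y$ in sets of rank at least $D(Y',\psi^*,k)$.
\end{proof}

The next lemma turns a bounded sequence of products into an element which absorbs one more factor.

\begin{lemma}\label{lem:limit}
Let $f$ be a $\emptyset$-definable function, $c$ a finite tuple with $g=f(c)\in U$, and $(c_n)_{n\geq1}$ a Morley sequence in $\tp(c)$. Put $w_0=1$ and $w_n=w_{n-1}f(c_n)$. Assume that all $w_n$ lie in a set $Y\subseteq U$, $\bigwedge$-definable over $\emptyset$. Then there is $y\in Y$ such that
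\[yg\in Y,\qquad y\ind c,\qquad yg\ind c.\]
\end{lemma}
\begin{proof}
Since $w_{n-1}\ind c_n$, Lemma \ref{lem:rank}(i) gives
\[\rho(w_n)\geq\rho(w_n/c_n)=\rho(w_{n-1}/c_n)=\rho(w_{n-1}).\]
Every coordinate of $\rho$ is bounded, so in each coordinate the inequality is an equality for large $n$. Let $\psi(x,c)$ divide over $\emptyset$. By Lemma \ref{lem:rank}(ii), $\neg\psi(w_n,c_n)$ holds for large $n$. Also $\neg\psi(w_{n-1},c_n)$ holds for all $n$. So any finitely many of the conditions on $(y,c)$ are satisfied by $(w_{n-1},c_n)$ for large $n$, and compactness finishes the proof.
\end{proof}

Let $a\in V$, where $V\ni1$ is a $\emptyset$-definable symmetric set with $V^4\subseteq U$. Define
\[\St(a)=\{g\in U:\textrm{for some }a'\equiv a\textrm{ we have }ga'\equiv a,\ g\ind a'\textrm{ and }g\ind ga'\}\]
and $\stab(a)=\St(a)^2$. Note that $\St(a)\subseteq V^2$ and $\stab(a)\subseteq V^4$. Inside a group the following lemma is standard (see \cite{pillay} and \cite[Lemma 4.4.8]{wagner}). We give a proof that works in $U$.

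\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[(i)] $\stab(a)$ is a subgroup, and all its generic elements lie in $\St(a)$. In particular, $a$ is $\stab(a)$-generic.
\item[(ii)] Let $t\in U$, $t\ind a$ and $t\ind ta$. Then $t'^{-1}t\in\St(a)$ for every $t'\equiv t$ with $t'\ind t$.
\item[(iii)] If $H$ is a subgroup and $a$ is $H$-generic, then $H^{00}\subseteq\stab(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $Y=\St(a)$ is symmetric, contains $1$, and is $\bigwedge$-definable over $\emptyset$ by Lemma \ref{lem:facts}(ii). First we show that $g_1g_2\in Y$ for independent $g_1,g_2\in Y$. Let $a_1,a_2$ be their witnesses. The independence theorem gives $c\ind(g_1,g_2)$ with $c\equiv_{g_1}a_1$ and $c\equiv_{g_2}g_2a_2$. Then $g_1c\ind g_1$ and $g_1c\ind_{g_1}g_2$, so $g_1c\ind(g_1,g_2)$. Likewise $g_2^{-1}c\ind(g_1,g_2)$. Both elements realize $\tp(a)$, so $g_2^{-1}c$ witnesses that $g_1g_2\in Y$.

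Now take arbitrary $g_1,g_2,g_3\in Y$. By the above, Lemma \ref{lem:limit} applies to the tuple $(g_1,g_2,g_3)$ and $g=g_2$. We get $y$ such that $y$ and $yg_2$ lie in $Y$ and each of them is independent from $(g_1,g_2,g_3)$. Hence $g_1y^{-1}\in Y$ and $yg_2g_3\in Y$, so $g_1g_2g_3\in Y^2$. Thus $Y^3\subseteq Y^2$, and $Y^2$ is a subgroup.

If $h=g_2g_3$ is generic in $Y^2$, then it is generic over $y$. So $yh\ind y$, and $h=y^{-1}(yh)\in Y$.

(ii) By the independence theorem there is $z\ind(t,t')$ with $(z,t)\equiv(z,t')\equiv(ta,t)$. The elements $t^{-1}z$ and $t'^{-1}z$ realize $\tp(a)$ and, as in (i), each of them is independent from $(t,t')$. So $t^{-1}z$ is a witness for $t'^{-1}t$.

(iii) Take $h\in H$ generic over $a$, and $h'\equiv h$ with $h'\ind h$. By Lemma \ref{lem:gen}(i) and part (ii), the generic element $h'^{-1}h$ of $H$ lies in $\stab(a)$. Hence $H\cap\stab(a)$ has bounded index in $H$.
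\end{proof}

\section{Products of independent elements}

From now on $T$ is low. In this section $H$ is an arbitrary subgroup. We start with a routine fact about Morley sequences.

\begin{lemma}\label{lem:morley}
Let $I$ be a Morley sequence in $\tp(a)$, indexed by $\Q$. Let $a\ind A$ and let $c$ be any tuple. Then there is a Morley sequence $(a^j,c^j)_{j\in\Q}$ over $A$ with $(a^0,c^0)=(a,c)$ and $(a^j)_{j\in\Q}\equiv I$.
\end{lemma}
\begin{proof}
As $\tp(A/a)$ does not divide over $\emptyset$, we may assume that $I=(a^j)_j$ is indiscernible over $A$ and $a^0=a$. Lemma \ref{lem:facts}(i), applied to finite blocks of $I$, gives $A\ind I$. So $I$ is a Morley sequence over $A$. For $j<\omega$ choose $c^j$ such that $(a^j,c^j)\equiv_A(a,c)$ and $c^j\ind_{A,a^j}(I,c^0,\ldots,c^{j-1})$. The pairs $(a^j,c^j)$ are independent over $A$. Now apply the Ramsey theorem and compactness; independence is preserved by Lemma \ref{lem:facts}(ii).
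\end{proof}

Multiplying $a$ on the right by an independent element $u$ can only increase its rank. Suppose that the product $au$ is also a small left translate of a conjugate of $a$. Then the rank can hardly have increased, so $au$ should be almost independent from $u$. Lowness lets us make this precise for one formula at a time.

\begin{lemma}\label{lem:key}
For every formula $\theta(x;y,z)$ over $\emptyset$ there is a neighbourhood $S$ of $H$ with the following property. Let $a$, $u$ and $b=au$ lie in $U$, let $c\in S$, and assume that
\begin{enumerate}
\item[(a)] $a\ind(u,c)$,
\item[(b)] $a$ is $H$-generic and $c$ is $H$-generic over $u$,
\item[(c)] $b\in Sa'$ for some $a'\equiv a$,
\item[(d)] $\theta(x;b,c)$ does not fork over $u$.
\end{enumerate}
Then $\theta(x;b,c)$ does not fork over $\emptyset$.
\end{lemma}
\begin{proof}
Let $k$ be the number given for $\theta$ by Definition \ref{def:low}. Consider elements $a,a',b,c,u\in U$ with $b=au$, and two sequences
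\[I=(a'_i,b_i,c_i,u_i)_{i\in\Q},\qquad J=(a^j,c^j)_{j\in\Q},\]
whose terms with index $0$ are $(a',b,c,u)$ and $(a,c)$. Put
\[A=\{a'_i,b_i,c_i,u_i:i<0\},\qquad B=A\cup\{u\}\cup\{a^j,c^j:j<0\}.\]
We call these data an \emph{$S$-configuration} if
\begin{enumerate}
\item $I$ is indiscernible and $\{\theta(x;b_i,c_i)\}_i$ is $k$-inconsistent,
\item $J$ is indiscernible over $(A,u)$ and $\{\theta(x;a^ju,c^j)\}_j$ is consistent,
\item $(a^j)_j\equiv(a'_i)_i$,
\item $b$ is $H$-generic over $B$, and $c$ is $H$-generic over $(B,b)$,
\item $b\in Sa'$ and $c\in S$.
\end{enumerate}
By Lemma \ref{lem:gen}(ii), these conditions are $\bigwedge$-definable.

Suppose that a neighbourhood $S$ lacks the required property, as witnessed by $a,a',b,c,u$. We build an $S$-configuration. Let $I$ be a Morley sequence over $\emptyset$. Then (1) holds by Lemma \ref{lem:facts}(i) and the choice of $k$. Since $a=bu^{-1}$, we have $A\ind(a,u,c)$, and so $a\ind(A,u)$ by (a). By Lemma \ref{lem:morley} we can take for $J$ a Morley sequence over $(A,u)$ satisfying (3). Condition (2) follows from (d). Moreover $(a,c)\ind_u B$, so (a) gives $a\ind B$ and $c\ind_u(B,a)$. Now (4) follows from (b) and Lemma \ref{lem:gen}(iii), and (5) holds by assumption.

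Thus, if the lemma fails, compactness yields data satisfying (1)--(4) and
\[b\in Ha',\qquad c\in H.\]
We show that this is impossible. Note that $I$ need no longer be a Morley sequence over $\emptyset$.

Let $R=(a^j)_{j<0}$ and $R'=(a'_i)_{i<0}$. By (2) and the density of $\Q$, the type $\tp(a/B)$ is finitely satisfiable in $R$, so $a\ind_R B$. For the same reason, for $j\geq0$ the type of $(a^j,c^j)$ over $B$ and the later terms of $J$ is finitely satisfiable in $B$. So $(a^ju,c^j)_{j\geq0}$ is a Morley sequence over $B$, and by (2) the formula $\theta(x;b,c)$ does not fork over $B$. By (1) it divides over $A$. By transitivity, we reach a contradiction once we prove that
\[(b,c)\ind_A B.\]

For $e\in U$ and a set $C$, let $[e/C]=\{he':h\in H,\ e'\equiv_C e\}$. This is a subset of $U^2$, $\bigwedge$-definable over $C$. Every complete type over $R$ in $[a/R]$ has a realization $ha$ with $h\in H$ and $h\ind_{R,a}B$. Then $ha\in[a/B]$ and $ha\ind_R B$. So $\rho([a/B])=\rho([a/R])$ by Lemma \ref{lem:facts}(iii). Further, $[b/B]=[a/B]u$, and $(a,R)\equiv(a',R')$ by (3). Also $R'\subseteq A$, and $[a'/A]=[b/A]$ because $Ha'=Hb$. Therefore
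\begin{align*}
\rho([b/B])&=\rho([a/B])=\rho([a/R])=\rho([a'/R'])\\
&\geq\rho([a'/A])=\rho([b/A])\geq\rho([b/B]).
\end{align*}
By Lemma \ref{lem:rank}(ii), $[b/B]$ does not fork over $A$, so it contains some $y$ with $y\ind_A B$. Applying an automorphism over $B$, we may assume that $y\in Hb$. Now (4) and Lemma \ref{lem:gen}(iv) give $b\ind_A B$. Since $1\in Hc$, they also give $c\ind(B,b)$. Hence $(b,c)\ind_A B$.
\end{proof}

\begin{proposition}\label{prop:walk}
Let $V$ be a neighbourhood of $H$ with $V^8\subseteq U$. There is a neighbourhood $S_1\subseteq V$ of $H$ with the following property. Let $s_1,t_1,s_2,t_2,\ldots$ be a Morley sequence of $H$-generic elements of $S_1$, and put
\[g_n=s_nt_n^{-1},\qquad w_0=1,\qquad w_n=w_{n-1}g_n.\]
Then $w_n\in V^2$ for every $n<\omega$.
\end{proposition}
\begin{proof}
Let $\theta(x;y,z)$ be the formula $x\in Vy\cap Vz$. Take $S$ from Lemma \ref{lem:key}, and take $S_1$ with $S_1^2\subseteq S\cap V$. Define the shifted products by $w'_0=1$ and $w'_n=w'_{n-1}g_{n+1}$. By indiscernibility, $(w'_n,s_{n+2})\equiv(w_n,s_{n+1})$. We prove by induction on $n$ that
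\begin{enumerate}
\item $w_n\in V^2$,
\item $w_n=g_1w'_{n-1}$ if $n\geq1$,
\item $\theta(x;w_ns_{n+1},s_{n+1})$ does not fork over $\emptyset$.
\end{enumerate}
For $n=0$, the formula in (3) is satisfied by $1$.

Assume (1)--(3) for $n$. The elements $w_m,w'_m$ with $m\leq n$ lie in $V^2$. So for $n\geq1$ we may compute
\[w_{n+1}=(g_1w'_{n-1})g_{n+1}=g_1w'_n,\]
and for $n=0$ the equality $w_1=g_1w'_0$ is trivial. This is (2) for $n+1$. Now put
\[s=s_{n+1},\quad t=t_{n+1},\quad c=s_{n+2},\quad a=w_ns,\quad u=t^{-1}c,\quad b=au=w_{n+1}c.\]
All these elements lie in $V^5\subseteq U$, and $c\in S$. We check the assumptions of Lemma \ref{lem:key}.

(a) This holds because $a\ind(t,c)$.

(b) We have $a=s_1d$, where $d=1$ if $n=0$ and $d=t_1^{-1}w'_{n-1}s$ otherwise. As $s_1\ind d$, the element $a$ is $H$-generic by Lemma \ref{lem:gen}(iii). Next take $h\in H$ generic over $(t,c)$. Since $t$ is $H$-generic over $c$, Lemma \ref{lem:gen}(i) gives $h\ind(c,ht)$. Since $c\ind(h,t)$, the element $c$ is $H$-generic over $ht$, and the same lemma gives $h\ind(ht,hc)$. But $u=(ht)^{-1}(hc)$, so $h$ witnesses that $c$ is $H$-generic over $u$.

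(c) We have $b=g_1(w'_nc)$, where $g_1\in S$ and $w'_nc\equiv a$.

(d) By (3) there is $x\in Va\cap Vs$ with $x\ind(a,s)$. Since $t\equiv s$ and $t\ind a$, the independence theorem gives $x'\ind(a,t)$ with $(x',a)\equiv(x,a)$ and $(x',t)\equiv(x,s)$. We may assume that $x'\ind(a,t,c)$. Then $x'u\in Vb\cap Vc$ and $x'u\ind_u(b,c)$.

Hence $\theta(x;b,c)$ does not fork over $\emptyset$, which is (3) for $n+1$. In particular $Vw_{n+1}c$ meets $Vc$, so $w_{n+1}\in V^2$.
\end{proof}

\begin{corollary}\label{cor:small}
For every neighbourhood $V_0$ of $H$ there is a neighbourhood $S_1$ of $H$ with the following property. For every $H$-generic $s\in S_1$ there is a subgroup $H'$ such that $H^{00}\subseteq H'\subseteq V_0$ and $s's^{-1}\in H'$ for all $s'\equiv s$.
\end{corollary}
\begin{proof}
Choose $V$ with $V^8\subseteq V_0$, and then $S_1$ as in Proposition \ref{prop:walk}. Let $s_1,t_1,s_2,t_2,\ldots$ be a Morley sequence with $s_1=s$, and write $t=t_1$. Apply Lemma \ref{lem:limit} to the pairs $(s_n,t_n)$ and $Y=V^2$. We get $y\in V^2$ such that each of $y$ and $y'=yst^{-1}$ is independent from $(s,t)$. Then $s\ind(y',t)$ and $ys=y't$, so $s\ind ys$.

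Let $H'=\stab(y^{-1})$. Then $H'\subseteq V^8\subseteq V_0$. We have $s^{-1}\ind y^{-1}$ and $s^{-1}\ind s^{-1}y^{-1}$. By Lemma \ref{lem:stab}(ii) and invariance of $H'$, we get $s's''^{-1}\in H'$ for all independent realizations $s',s''$ of $\tp(s)$. Passing through a third realization, independent from both, we get the same for arbitrary $s',s''$. In particular $\St(s)\subseteq H'$, so $H^{00}\subseteq H'$ by Lemma \ref{lem:stab}(iii).
\end{proof}

\section{Definable supergroups}

In this section we prove Theorem \ref{th:main}. We first enlarge $G^{00}$ to a subgroup which has only boundedly many cosets nearby, and then enlarge that subgroup to a definable one.

\begin{proposition}\label{prop:max}
There are a connected subgroup $H\supseteq G^{00}$ and a neighbourhood $S$ of $H$ such that every coset $Hs$ with $s\in S$ is invariant under $\aut(\C)$.
\end{proposition}
\begin{proof}
Let $\HH$ be the family of all connected subgroups $H\supseteq G^{00}$ such that $X$ contains an $H$-generic element. Clearly $G^{00}\in\HH$. Let $(H_i)_i$ be a non-empty chain in $\HH$. By Lemma \ref{lem:gen}(i),(ii) and compactness, some $a\in X$ is $H_i$-generic for all $i$. By Lemma \ref{lem:stab}(i),(iii), the subgroup $\stab(a)^{00}$ belongs to $\HH$ and contains every $H_i$. So $\HH$ has a maximal element $H$.

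For $t\in H$ there is an $H$-generic $a\in X$ with $a\ind t$, and then $ta\ind t$. Hence $tX$ does not fork over $\emptyset$. By lowness, the set of those $t\in U$ for which $tX$ forks over $\emptyset$ is $\bigwedge$-definable. It is disjoint from $H$, so it is disjoint from some neighbourhood $V_0$ of $H$. Take $S_1$ as in Corollary \ref{cor:small}.

Let $s\in S_1$ be $H$-generic, and let $H'$ be given by that corollary. Thus $H\subseteq H'\subseteq V_0$. Take a generic element $h$ of $H'^{00}$. Since $h\in V_0$, there is $y\in hX$ with $y\ind h$. Then $h^{-1}y\in X$ is $H'^{00}$-generic. So $H'^{00}\in\HH$, and $H'^{00}=H$ by maximality.

All realizations of $\tp(s)$ lie in $H's$, which is a union of boundedly many cosets of $H$. So $xy^{-1}\in H$ is a bounded $\bigwedge$-definable equivalence relation on $\tp(s)$. As $\tp(s)$ is a complete type over a model, this relation has only one class. It follows that $Hs$ is invariant.

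Finally take $S$ with $S^2\subseteq S_1$. Every coset $Hs$ with $s\in S$ is contained in $S_1$ and has an $H$-generic element, so it is invariant.
\end{proof}

In the next proof, the use of lowness to show that a $\bigwedge$-definable condition is definable follows \cite{buechler,shami}. The last step, taking the stabilizer of a definable set, is as in \cite{hrushovski}.

\begin{proposition}\label{prop:def}
Let $H$ be a connected subgroup and $S$ a neighbourhood of $H$ such that all cosets $Hs$ with $s\in S$ are invariant. Then $H$ is contained in a $\emptyset$-definable subgroup.
\end{proposition}
\begin{proof}
The cosets $Hs$ with $s\in S$ are unions of complete types, so there are boundedly many of them. Each of them contains elements independent from any given set. Hence Lemma \ref{lem:gen}(iv) gives:
\[\textrm{if }a\in S\textrm{ is }H\textrm{-generic over }A,\textrm{ then }a\ind A.\tag{$*$}\]
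Fix a neighbourhood $V$ with $V^4\subseteq S$ and a generic type $p$ of $H$. For $g\in V^2$ let $Z_g=\{a\in V:ag\in V\}$, and put
\[P=\{g\in V^2:Z_g\textrm{ contains an element }H\textrm{-generic over }g\}.\]
Note that $1\in P$.

First we show that $P$ is definable. It is $\bigwedge$-definable by Lemma \ref{lem:gen}(ii). Let $g\in V^2$, and take any $h\models p$ with $h\ind g$. If $g\in P$, choose $a\in Z_g$ which is $H$-generic over $g$ and satisfies $a\ind_g h$. Then $h\ind(g,ha)$, so $hZ_g$ does not fork over $g$. Conversely, if $y\in hZ_g$ and $y\ind_g h$, then $h^{-1}y\in Z_g$ is $H$-generic over $g$. Therefore
\[V^2\setminus P=\{g\in V^2:hZ_g\textrm{ forks over }g\textrm{ for some }h\models p\textrm{ with }h\ind g\}.\]
By lowness this set is $\bigwedge$-definable too.

Next we show that for every $H$-generic $c\in V$ and every generic $h\in H$,
\[\textrm{there is }c'\equiv c\textrm{ with }c'\ind h\textrm{ and }c'h\equiv c.\tag{$**$}\]
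Take $h_0\in H$ generic over $c$. By Lemma \ref{lem:gen}(iii), $ch_0$ is $H$-generic over $h_0$, so $ch_0\ind h_0$ by $(*)$. Thus $h_0^{-1}$ witnesses that $c^{-1}$ is $H$-generic. By Lemma \ref{lem:stab}(iii), $H\subseteq\stab(c^{-1})\subseteq S$, so $H$ has bounded index in $\stab(c^{-1})$. Hence $h^{-1}$ is generic in $\stab(c^{-1})$, and so lies in $\St(c^{-1})$. Taking inverses, we get $(**)$.

Now let $g\in P$ and let $h\in H$ be generic over $g$. We claim that $gh\in P$. Let $a\in Z_g$ be $H$-generic over $g$. Then $c=ag\in V$ is $H$-generic over $g$, so $c\ind g$ by $(*)$. Take $c'$ from $(**)$. The independence theorem gives $c^*\ind(g,h)$ with $c^*\equiv_g c$ and $c^*\equiv_h c'$. By Lemma \ref{lem:gen}(iii), $a^*=c^*g^{-1}$ is $H$-generic over $(g,h)$. Both $a^*$ and $a^*gh=c^*h$ lie in $V$. This proves the claim.

Put
\[Q=\{g\in V^3:gh\in P\textrm{ for some }h\in H\textrm{ generic over }g\}.\]
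Here ``some'' may be replaced by ``every''. Indeed, let $h$ be a witness and let $h'$ be generic over $g$. Moving $h$ over $g$, we may assume that $h'\ind(g,h)$. Then $h^{-1}h'$ is generic over $gh$, so $gh'\in P$ by the claim. Using only realizations of $p$, we see that both $Q$ and $V^3\setminus Q$ are $\bigwedge$-definable over $\emptyset$. Hence $Q$ is $\emptyset$-definable.

By the claim, $1\in Q$. Let $g\in Q$ and $t\in H$, and take $h$ generic over $(g,t)$. Then $t^{-1}h$ is generic over $gt$ and $(gt)(t^{-1}h)=gh\in P$. Since also $gt\in PH\subseteq V^3$, we get $gt\in Q$. So $Qt=Q$ for all $t\in H$.

Let $K=\{t\in U:Qt=Q\}$. As $1\in Q$, we have $K\subseteq Q$, and $K^2\subseteq QK=Q\subseteq U$. Thus $K$ is a $\emptyset$-definable subgroup containing $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Name the elements of a model containing $A$, and choose $X$ and $U$ as in Section 2. By Propositions \ref{prop:max} and \ref{prop:def} there is a definable subgroup $K$ with $G^{00}\subseteq K\subseteq U$. The group $K\cap G$ is relatively definable and of bounded index in $G$, so its index is finite.

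For $g\in G$, the group $g^{-1}Kg$ depends only on the coset $(K\cap G)g$. Hence
\[K'=\bigcap_{g\in G}g^{-1}Kg\]
is a finite intersection. It is a definable subgroup of $K$, normalized by $G$, and $K'\cap G$ has finite index in $G$. So $L=K'G$ is a group and a finite union of cosets of $K'$. Thus $L$ is a definable supergroup of $G$, and $L\subseteq U^2\subseteq Z$.

It remains to get rid of the extra parameters. Return to the original language and write $L=\lambda(\C,m)$. By compactness there is an $A$-definable set $Z'$ with $G\subseteq Z'\subseteq L$. The set of those $m'$ for which $\lambda(\C,m')$ is a group containing $Z'$ is $A$-definable. The intersection of all these groups is an $A$-definable supergroup of $G$ contained in $Z$.
\end{proof}

\section{Some consequences}

We still assume that $T$ is low. For a group $G$, $\bigwedge$-definable over $A$, let $G^{00}_A$ be its smallest subgroup of bounded index which is $\bigwedge$-definable over $A$. Let $G^0_A$ be the intersection of its relatively $A$-definable subgroups of finite index.

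\begin{corollary}\label{cor:groups}
Let $G$ be a group $\bigwedge$-definable over $A$.
\begin{enumerate}
\item Every subgroup of $G$ which is $\bigwedge$-definable over $A$ is an intersection of relatively $A$-definable subgroups. In particular $G^{00}_A=G^0_A$.
\item Every transitive action of $G$ given by a definable function extends to a definable transitive action of a definable supergroup of $G$.
\item Let a $\bigwedge$-definable group $\Gamma$ act on $G$ by automorphisms, by means of a definable function $*$. Then every definable set $Z\supseteq G$ contains a definable supergroup $N$ of $G$ with $\Gamma*N\subseteq N$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Theorem \ref{th:main} to the subgroup, using the operations fixed for $G$. A relatively definable subgroup of bounded index has finite index.

(2) Denote the action by $*$ and fix a point $e$. By compactness and Theorem \ref{th:main}, there is a definable supergroup $L$ of $G$ such that
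\[1*(g*e)=g*e\quad\textrm{and}\quad g*(g'*(g''*e))=(gg')*(g''*e)\]
for all $g,g',g''\in L$. Then $L$ acts transitively on the definable set $L*e$.

(3) Consider $G\rtimes\Gamma$, with its operations given by the usual formulas. Shrinking $Z$, we may assume that for all $x,y\in Z$ and $\gamma\in\Gamma$,
\begin{gather*}
(x,1)(y,1)=(xy,1),\qquad (x,1)^{-1}=(x^{-1},1),\\
\big((1,\gamma)(x,1)\big)(1,\gamma^{-1})=(\gamma*x,1).
\end{gather*}
Let $L$ be a definable supergroup of $G\rtimes\Gamma$ all of whose first coordinates lie in $Z$. Take $N=\{x:(x,1)\in L\}$.
\end{proof}

For stable theories, the case of fields in the next corollary goes back to \cite{hrushovski}. Corollary \ref{cor:groups}(3) takes the place of the chain condition available there.

\begin{corollary}\label{cor:rings}
Every $\bigwedge$-definable ring with $1$ is an intersection of definable rings. The same holds for division rings and for fields.
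\end{corollary}
\begin{proof}
Let $R$ be such a ring, with its operations extended to definable functions, and let $Z\supseteq R$ be definable. We may assume that all ring identities of length at most $100$ hold on $Z$. Apply Corollary \ref{cor:groups}(3) to the action of $\GL_2(R)$ on the additive group $R\times R$. We get a definable additive group $N$, invariant under $\GL_2(R)$, with $R\times R\subseteq N\subseteq Z\times Z$.

Let $B=\{x:(x,0)\in N\}$, and take $x\in B$ and $r\in R$. Applying an elementary matrix to $(x,0)$ gives $(x,rx)\in N$. Hence $(0,rx)\in N$, and exchanging the coordinates gives $rx\in B$. Therefore
\[R'=\{x\in B:xB\subseteq B\}\]
is a definable ring with $R\subseteq R'\subseteq Z$.

If $R$ is a division ring, we may also assume that $Z$ has no zero divisors. Let $0\neq x\in R'$. If $xR'\neq R'$, then the uniformly definable sets $x^nR'$ form a strictly decreasing chain, which is impossible in a simple theory. So $R'$ is a division ring. If $R$ is commutative, we choose $Z$ so that its elements commute.
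\end{proof}

In particular, a low theory with an infinite $\bigwedge$-definable group or field interprets an infinite group or field, respectively.

\begin{example}
Without simplicity, the bound in Definition \ref{def:low} is not enough for Theorem \ref{th:main}. Such a bound exists in the theory of real closed fields, since there the number of alternations of a formula along an indiscernible sequence is bounded. The infinitesimals form a $\bigwedge$-definable subgroup of the additive group, and the only definable subgroup containing them is the whole group.
\end{example}

Our proof uses the fact that the elements of $G$ are finite tuples, because this is what provides the definable set $U$ on which short products behave as in a group. We do not know how to do without it.

\begin{problem}
Let $G$ be a hyperdefinable group in a low theory. Is $G$, modulo a bounded normal subgroup, an inverse limit of definable groups?
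\end{problem}

\end{document}
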